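# How To Remove Charm from the Dilepton Continuum at RHIC and LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

Semileptonic charm decays hide the thermal dileptons produced in nuclear collisions at RHIC and LHC. Cuts reduce this background but leave a remainder that must be modeled. We show that it can be cancelled exactly. We construct a weight, polynomial in the lepton impact parameters, which reproduces the prompt yield and has zero mean for pairs from unpolarized $D^0$, $D^+$, $D_s$ and $\Lambda_c$ decays. The cancellation holds for arbitrary hadron momenta, correlations and abundances, in a finite acceptance, and at any known vertex resolution. It requires pair masses above 1.9 GeV, and this limit is sharp. We then give bounded weights that need no decay data and apply also to direct bottom decays and to lower masses. For moving parents they leave a background of sixth or higher order in the ratio of resolution to decay length. Every cut on the lepton tracks at fixed efficiency leaves one of second order.

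## 1 Introduction

Lepton pairs with masses of a few GeV measure the temperature of the matter formed in a heavy-ion collision, once the pairs from heavy quark decays have been removed (see [1] for a review). Gavin, McGaughey, Ruuskanen and Vogt [2] found that correlated $D\overline D$ decays exceed thermal production at $M=2$ GeV by a factor of about 25 at RHIC and 100 at LHC. Following Fischer and Geist [3], they reduced this background by restricting the rapidity gap between the leptons. They concluded that thermal annihilation would stay hidden without a reliable charm subtraction. Energy loss in the medium changes both the size and the shape of the background [4], so it is hard to calculate.

The best present methods use the distance between a lepton track and the collision vertex. NA60 and ALICE fit templates to this impact parameter [5,6]. For ALICE 3, a cut is projected to reject 96% of the charm pairs while keeping 76% of the prompt pairs [7]. In LHCb simulations, tagging a hadron from the decay vertex improves the signal to background ratio about fourfold and supplies single-lepton templates [8]. In each case the remaining charm is subtracted using information on the hadron momenta, correlations or species fractions. Electron-muon pairs also measure charm [2,9], but a direct subtraction needs both flavors in the same phase space.

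In this paper we replace the cuts and templates by signed weights. We find that the charm contribution can be made exactly zero for $M>1.9$ GeV, whatever happens to the charm quarks in the collision. The only physical inputs are the vacuum lifetimes and rest-frame lepton spectra. Since the exact weights are statistically expensive, we also construct bounded weights which give up exactness but need no such inputs.

Several ingredients are not new. Kawabata, Shimizu, Sumino and Yokoya [10] introduced weights whose mean vanishes for every parent velocity. Theirs depend on the lepton energy, apply to one species, and need the whole spectrum. The weak dependence of impact parameters on parent momentum has long been used to measure lifetimes [11]. Our bounded weights are higher-order kernels for the mass at zero of a smeared distribution, a problem studied by van Es, Gugushvili and Spreij [12]. To our knowledge, the exact cancellation for a mixture of species and the bounds uniform in parent momentum are new.

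Section 2 describes the decays and shows what cuts can achieve. Section 3 constructs the weights. Section 4 discusses RHIC and LHC and gives our conclusions. Two technical steps are proved in the appendix.

## 2 Dileptons from Heavy Quark Decays

### 2.1 Decay Kinematics

We treat leptons as massless and their momenta as exactly measured. A lepton has energy $E$, direction $\mathbf n$, and impact parameter $\mathbf b$, a vector perpendicular to $\mathbf n$. Thermal and Drell-Yan leptons are *prompt*: they have $\mathbf b=0$.

The measured value $\mathbf b'$ differs from $\mathbf b$ by an error of known distribution with finite moments. This distribution may depend on the track but not on $\mathbf b$, and different tracks have independent errors. We assume that a detector which accepts $(E,\mathbf n)$ also accepts higher energies in the same direction. Known efficiencies are divided out.

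A heavy hadron leaves the collision vertex with four-velocity $(\gamma,\mathbf u)$ and speed $\beta$. It decays at $\lambda t\,\mathbf u$, where $\lambda=c\tau$ and $t$ has density $e^{-t}$. Thus

$$
\mathbf b=\lambda t\,\mathbf v,\qquad \mathbf v=\mathbf u-(\mathbf u\cdot\mathbf n)\mathbf n,\qquad r=\gamma-\mathbf u\cdot\mathbf n,\qquad w=\mathbf v^2=2\gamma r-1-r^2 . \tag{1}
$$

The rest-frame lepton energy is $Er=yx$. Here $x$ is the endpoint, and $y\in[0,1]$ has density $\rho(y)$. The rest-frame solid angle is $d\Omega/r^2$. Define

$$
(Gf)(E,\mathbf n)=\int_0^1dy\,\rho(y)f(yE,\mathbf n),\qquad 
\langle f\rangle=\int\frac{d\Omega}{4\pi r^2}\,f(x/r,\mathbf n). \tag{2}
$$

If $Q$ is a homogeneous polynomial of degree $k$, the mean of $A(E,\mathbf n)Q(\mathbf b)$ over the decays of an unpolarized parent is

$$
k!\,\lambda^k\,\langle Q(\mathbf v)\,GA\rangle . \tag{3}
$$

Inside brackets we may regard $r=x/E$ as a function of the energy argument.

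Given their velocities and spins, different hadrons decay independently. *We assume nothing about the joint distribution of their species and velocities.* Correlated, uncorrelated and thermally produced charm are therefore all included. As in [2], we consider leptons emitted directly by the heavy hadron.

The quantity to be measured is the prompt yield in a smooth window $F(p_1,p_2)$, such as a mass bin with rounded edges.

### 2.2 Limits on Cuts

Suppose that the errors are Gaussian with width $\sigma$ in each direction. Consider any selection $0\le S\le1$ on the two lepton tracks which keeps a fraction $\epsilon$ of the prompt pairs at each momentum. This includes multivariate classifiers.

Let $L$ be the likelihood ratio of a displaced pair to a prompt pair, and let $\delta^2=(\mathbf b_1^2+\mathbf b_2^2)/\sigma^2$. The prompt mean of $1/L$ is $e^{\delta^2}$. Applying the Schwarz inequality to $S=(S\sqrt L)(1/\sqrt L)$ shows that the displaced pair passes with probability at least $\epsilon^2e^{-\delta^2}$.

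To average over decay times, put $I=\int_0^\infty dt\,e^{-t-a^2t^2}$. Integration by parts gives $I(1+2a^2\bar t)=1$, where $\bar t$ is the mean of $t$ under the integrand. Dropping the factor $e^{-t}$ only raises this mean, so $\bar t\le1/(a\sqrt\pi)$ and $I\ge(1+2a/\sqrt\pi)^{-1}$. By Jensen's inequality, the fraction of decay pairs in the window that survive is at least

$$
\epsilon^2\prod_{a=1,2}\Big(1+\frac{2\lambda_a\bar v_a}{\sqrt\pi\,\sigma}\Big)^{-1}, \tag{4}
$$

where $\bar v_a$ is the mean of $|\mathbf v_a|$ in the window. No cut at fixed efficiency can do better than order $(\sigma/\lambda)^2$. To go further, the weights must take both signs.

## 3 Charm Subtraction by Weights

Take $N$ unpolarized species and an energy $E_0>\max x_i$. Assume that near $y=1$ each $\rho_i$ is $(1-y)^{m_i}$ times a smooth nonvanishing function, with $m_i$ a nonnegative integer. Three-body semileptonic decays have $m_i=2$. Assume also that for every $E\ge E_0$,

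$$
z_i(E)=\lambda_i^2\Big(1-\frac{x_i^2}{E^2}\Big)\ \text{are distinct},\qquad \lambda_ix_i\ \text{are distinct}. \tag{5}
$$

Our main result is the following.

> **Exact subtraction.** Let $F$ be smooth, with compact support inside the acceptance and in $M>2E_0$. There is a weight $W$, supported in the acceptance and polynomial of degree at most $2N$ in the measured impact parameters, with two properties. Its mean for a prompt pair is $F(p_1,p_2)$. Its mean over the decays of any two of the listed hadrons, with any velocities, is zero.

Two reductions simplify the construction.

First, the resolution can be removed exactly. The error average of a monomial in $\mathbf b'$ is the same monomial in $\mathbf b$ plus known terms of lower degree. Inverting this triangular relation gives an unbiased estimator of every polynomial in $\mathbf b$. For example, with centered errors of covariance $\Sigma$, we replace $\mathbf b^2$ by $\mathbf b'^2-\mathrm{tr}\,\Sigma$. We may therefore work with the true $\mathbf b$.

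Second, $M^2\le4E_1E_2$, so one lepton always has energy above $E_0$. A partition of unity gives $F=F_1+F_2$, with $F_a$ supported in $E_a>E_0$. Because the decays are independent, it is enough to cancel lepton $a$ in $F_a$, holding the other momentum fixed. We thus need a one-lepton weight which equals $F(E,\mathbf n)$ at $\mathbf b=0$ and has zero mean for every listed parent.

### 3.1 One Species

Let $\xi=\ln(E/E_0)$ and $\partial=\partial/\partial\xi$. Energy operators act on smooth functions that vanish for $\xi\le0$. On this space $G$ and $\partial-c$ are invertible for every constant $c$ (Appendix A.1).

At fixed $\mathbf u$, eq. (1) gives the following derivatives on the sphere of directions:

$$
\nabla r=-\mathbf v,\qquad \nabla\xi=\frac{\mathbf v}{r},\qquad \nabla\cdot\mathbf v=-\frac{1-r^2+w}{r},\qquad \nabla w=(\nabla\cdot\mathbf v)\,\mathbf v . \tag{6}
$$

From now on, $\nabla f$ and $\Lambda f=-\nabla^2f$ refer only to the explicit $\mathbf n$ dependence of $f(E,\mathbf n)$. The vector fields $r^{-1}w^jf\,\mathbf v$ and $r^{-1}w^j\nabla f$ are smooth on the sphere, so their total divergences integrate to zero. Using eq. (6), we obtain for every $\mathbf u$ and every integer $j\ge0$

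$$
\big\langle (j+1)w^j(1-r^2)f-w^j\,\mathbf v\cdot\nabla(rf)-w^{j+1}(\partial-j)f\big\rangle=0, \tag{7}
$$

$$
\big\langle w^j\,\mathbf v\cdot\nabla(\partial+1-j)f-j\,w^{j-1}\mathbf v\cdot\nabla[(1-r^2)f]-w^j\Lambda(rf)\big\rangle=0. \tag{8}
$$

For one species, set $C=GF/(1-r^2)$. This is smooth because $r<1$ above threshold. The required weight is

$$
W=F-\frac1\lambda\,\mathbf b\cdot\nabla G^{-1}(rC)-\frac{\mathbf b^2}{2\lambda^2}\,G^{-1}\partial C . \tag{9}
$$

By eq. (3), its mean is the left side of eq. (7) with $j=0$ and $f=C$, and so vanishes. For the simple shape $\rho=30y^2(1-y)^2$, one has explicitly $G^{-1}=(\partial+3)(\partial+4)(\partial+5)/60$.

### 3.2 Several Species

Real charm is an unknown mixture of hadrons with different lifetimes and spectra, and one weight must cancel them all. We use two families of polynomials in $\mathbf b$.

**Radial moments.** Equations (7) and (8) give $\langle w^jf\rangle=\langle L_jf\rangle$ and $\langle w^j\mathbf v\cdot\nabla f\rangle=\langle K_jf\rangle$, where $L_0=1$ and

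$$
\begin{aligned}
K_j&=\big[\,jK_{j-1}(1-r^2)+\Lambda L_j\,r\,\big](\partial+1-j)^{-1},\\
L_{j+1}&=\big[(j+1)L_j(1-r^2)-K_j\,r\,\big](\partial-j)^{-1}.
\end{aligned} \tag{10}
$$

Products denote composition. These operators are polynomials in $\Lambda$ whose coefficients act on $\xi$ alone. If $\Lambda$ is replaced by a number, induction shows that $K_j$ has order at most $-j-1$ in $\partial$, and that the leading term of $L_j$ is $j!\,(1-r^2)^j\partial^{-j}$.

**Traceless moments.** Let $\eth$ and $\bar\eth$ be the spin raising and lowering operators on the sphere. Put $b_+=\mathbf b\cdot\eth\mathbf n$ and $v_+=\mathbf v\cdot\eth\mathbf n$. We use two standard properties [13]. The operator $\eth^2$ annihilates harmonics with $\ell=1$, so $\eth v_+=0$. Also, for scalar functions $g$ and $a$,

$$
\int d\Omega\,(\eth^kg)(\bar\eth^ka)=\int d\Omega\,g\,\Pi_ka,\qquad \Pi_k=\prod_{\ell=0}^{k-1}\big[\Lambda-\ell(\ell+1)\big].
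$$

For $g=g(\xi)$, eq. (6) gives $\eth^kg=v_+^k(r^{-1}\partial)^kg$. Choosing $g=(\partial^{-1}r)^kr^{-2}f(\xi)$, we find

$$
\langle v_+^k\,\bar\eth^kf\rangle=\langle\Pi_kT_kf\rangle,\qquad T_k=r^2(\partial^{-1}r)^kr^{-2}. \tag{11}
$$

This holds first for products $a(\mathbf n)f(\xi)$, and then by linearity and continuity for all smooth $f$. The leading term of $T_k$ is $r^k\partial^{-k}$.

**The weight.** We take

$$
W=F+\sum_{j=1}^N\frac{|\mathbf b|^{2j}}{(2j)!}A_j+\mathrm{Re}\sum_{k=1}^N\frac{b_+^k}{k!}\,\bar\eth^k\,\frac{\Pi_N}{\Pi_k}\,Y_k , \tag{12}
$$

where $\Pi_N/\Pi_k$ is a polynomial in $\Lambda$. An index $i$ on $G$, $L$ or $T$ indicates species $i$, with $r=x_i/E$.

We first set $\Lambda$ equal to each of the numbers $\Lambda_\ell=\ell(\ell+1)$, $\ell=0,\dots,N-1$. For each we solve

$$
\sum_{j=1}^N\lambda_i^{2j}L_{ij}(\Lambda_\ell)\,G_i\,\alpha_{j\ell}=-G_i,\qquad i=1,\dots,N, \tag{13}
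$$

for energy operators $\alpha_{j\ell}$. After rescaling rows and columns, the leading coefficient matrix is $z_i(E)^j$. By eq. (5) this Vandermonde matrix is invertible. Appendix A.1 shows that eq. (13) then has a solution.

Let $e_\ell(\Lambda)$ be the Lagrange polynomials with $e_\ell(\Lambda_m)=\delta_{\ell m}$, and put $A_j=\sum_\ell e_\ell(\Lambda)\alpha_{j\ell}F$. For species $i$, the first two terms of eq. (12) have mean $\langle S_i(\Lambda)F\rangle$, where

$$
S_i(\Lambda)=G_i+\sum_{j,\ell}\lambda_i^{2j}L_{ij}(\Lambda)\,G_i\,\alpha_{j\ell}\,e_\ell(\Lambda).
$$

By eq. (13), this polynomial vanishes at every $\Lambda_\ell$. Hence $S_i=\Pi_N\tilde S_i$ for some polynomial $\tilde S_i(\Lambda)$.

By eq. (11), the last term of eq. (12) has mean $\langle\Pi_N\sum_k\lambda_i^kT_{ik}G_iY_k\rangle$. The total therefore vanishes if

$$
\sum_{k=1}^N\lambda_i^kT_{ik}G_iY_k=-\tilde S_iF,\qquad i=1,\dots,N. \tag{14}
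$$

The leading matrix is now $(\lambda_ix_i/E)^k$. It too is invertible by eq. (5), so eq. (14) has a solution.

It remains to check the support. Every angular operator used is a differential operator. Every energy operator is *causal*: its value at $E$ involves only energies up to $E$. Thus $W$ is nonzero only in directions where $F$ has support, and only at the same or higher energies. It stays inside the acceptance, and the construction is complete.

The collision energy bounds $E$, so the coefficients in eq. (12) are bounded. Since $t$ has finite moments, $W$ has finite variance.

### 3.3 Weights Without Decay Input

We now assume Gaussian errors of covariance $\Sigma$. Choose an integer $J\ge1$ and a length $s$ with $s^2\ge2\Sigma$. Define

$$
U(\mathbf b)=P(s\partial_s)\,e^{-\mathbf b^2/2s^2},\qquad P(z)=\prod_{m=1}^{2J}\Big(1-\frac zm\Big)\prod_{j=1}^J\Big(1-\frac z{2j}\Big). \tag{15}
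$$

Then $U(0)=1$. For $J=1$, $U=(1-11q+11q^2-2q^3)e^{-q}$ with $q=\mathbf b^2/2s^2$. By Gaussian convolution, an unbiased estimator of $U$ is

$$
\hat U(\mathbf b')=P(s\partial_s)\,\frac{s^2}{\sqrt{\det(s^2-\Sigma)}}\exp\Big[-\tfrac12\,\mathbf b'\cdot(s^2-\Sigma)^{-1}\mathbf b'\Big]. \tag{16}
$$

Let $\|F\|$ bound $F$ and its derivatives with respect to $\ln E_a$ and $\mathbf n_a$, up to order $2J$ in each lepton.

> **Universal suppression.** The bounded weight $F\,\hat U(\mathbf b_1')\hat U(\mathbf b_2')$ has mean $F$ for a prompt pair. Its mean $R$ over the decays of any two hadrons of spin 0 or 1/2 satisfies
> $$|R|\le C_J\|F\|\prod_{a=1,2}\min\Big\{1,\Big(\frac{s}{\lambda_a\beta_a}\Big)^{2J+1}\Big\}. \tag{17}$$
> The constant depends only on $J$, and not on the momenta, decay spectra or polarizations.

It suffices to prove the bound for one lepton and apply it twice. Spin correlations add only finitely many product terms. The bound by 1 follows from the boundedness of $U$.

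The Hankel transform of eq. (15) is

$$
U=\int_0^\infty\frac{dk}{k}\,h(ks)\,J_0(k|\mathbf b|),\qquad h(z)=P(z\partial_z)\,z^2e^{-z^2/2}. \tag{18}
$$

Since $P(2j)=0$ for $j=1,\dots,J$, we have $h=O(z^{2J+2})$ at small $z$. Integration by parts and analytic continuation give

$$
\int_0^\infty dz\,z^{-m-1}h(z)=P(m)\,2^{-m/2}\,\Gamma(1-m/2),\qquad m<2J+2 .
$$

This vanishes for $m=1,\dots,2J$, because at even $m$ a double zero meets a simple pole.

The decay-time average of the Bessel function is $(1+k^2\lambda^2w)^{-1/2}$. This equals the average of $(1+\kappa^2\eta^2)^{-1}$ over unit vectors $\mathbf e\perp\mathbf u$, where $\kappa=k\lambda\beta$ and $\eta=\gamma\,\mathbf n\cdot\mathbf e$. The one-lepton mean is therefore

$$
R=\int d\eta\,\nu(\eta)\,\varphi(\eta),\qquad \varphi(\eta)=\int\frac{dk}{k}\frac{h(ks)}{1+\kappa^2\eta^2}. \tag{19}
$$

Here $\nu$ is the $F$-weighted density of $\eta$, averaged over $\mathbf e$ and hence even. Clearly $\int|\nu|\le\|F\|$. Appendix A.2 shows that $\nu$ and its first $2J$ derivatives are at most $C\|F\|$ on $|\eta|\le1/2$, *uniformly in the parent velocity*.

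Expand the denominator in eq. (19) in inverse powers of $\kappa^2\eta^2$, keeping the exact remainder. The vanishing even moments of $h$ give

$$
\eta^{2j}\varphi(\eta)=(-1)^j\int\frac{dk}{k}\frac{h(ks)\,\kappa^{-2j}}{1+\kappa^2\eta^2},\qquad 0\le j\le J. \tag{20}
$$

The vanishing odd moments then give $\int d\eta\,\eta^{2j}\varphi=0$ for $j<J$.

Write $\nu$ as its Taylor polynomial of degree $2J-2$ plus $\eta^{2J}D(\eta)$. The polynomial does not contribute to $R$. The function $D$ is bounded by $C\|F\|$ on $|\eta|\le1/2$, and the integral of $|D|$ outside this interval is also at most $C\|F\|$. Since $1+\kappa^2/4\ge\kappa$,

$$
\int d\eta\,\frac{|D|}{1+\kappa^2\eta^2}\le\frac{C\|F\|}{\kappa}.
$$

Equation (20) with $j=J$ now yields $|R|\le C\|F\|\int(dk/k)\,|h(ks)|\,\kappa^{-2J-1}$. This integral converges and is proportional to $(s/\lambda\beta)^{2J+1}$, which proves eq. (17).

## 4 Results and Conclusions

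### 4.1 Results

Table 1 lists the four main charm species [14]. We obtain the endpoints from $x=(m_H^2-m_h^2)/2m_H$, with $h=n,\pi^-,K^0,\pi^0$ respectively.

In the order $\Lambda_c,D^0,D_s$, the decay length increases while the endpoint decreases, so the $z_i$ increase. Direct substitution gives $z(D_s)<z(D^+)$ for $E>0.94$ GeV. The products $\lambda x$ are 58, 114, 138 and 288 μm·GeV. Condition (5) therefore holds for every $E_0>x(\Lambda_c)$, and the exact subtraction applies for

$$
M>2x(\Lambda_c)=1.90\ \text{GeV}. \tag{21}
$$

This includes the whole range $M>2$ GeV in which Ref. [2] compared charm with thermal production.

The limit is sharp. Two $\Lambda_c$ baryons at rest give pairs with $\mathbf b_1=\mathbf b_2=0$ and masses up to $2x$. Such pairs are identical to prompt pairs with the same momenta. No weight can cancel them in a nonnegative window that accepts back-to-back leptons of equal energy below $x$.

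The construction also measures charm. The weight $F-W$ has zero mean for prompt pairs and returns the full charm yield in the window.

Below the limit (21), and for direct bottom decays, eq. (17) applies. Only slow parents escape it. If the velocity density is bounded near zero, their contribution for each lepton is $O((s/\lambda)^3)$ when $J\ge2$, with an extra logarithm when $J=1$.

### 4.2 RHIC

Vertex resolutions at RHIC are tens of microns, as with the present ALICE tracker. They are not small compared with the shorter decay lengths, so eq. (17) gives little. The exact subtraction holds at any resolution. It also needs no azimuthal symmetry, and so applies to a two-arm geometry like that of PHENIX.

The sum of $W$ over pairs has no charm bias, and its error falls as the inverse square root of the number of events. The coefficient of that error may be large, since four species require a polynomial of degree eight and derivatives of the window. We have not minimized it. Such a polynomial also amplifies any long-lived source omitted from the list, including bottom.

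### 4.3 LHC: ALICE

With the resolution of a few microns planned for ALICE 3 [7], the bounded weights become effective. We can find an explicit constant for $J=1$, unpolarized parents and $F=1$. In this case Appendix A.2 gives

$$
\nu(\eta)=\tfrac12(1+\beta^2\eta^2)^{-3/2},\qquad|\eta|<\gamma . \tag{22}
$$

For $\beta^2\gamma^2\ge2/3$ it follows that $0\le-D\le3\beta^2/4$ for all $\eta$.

With $q=z^2/2$, we have $h\,dz/z=q(1-2q)(3-q)e^{-q}dq$. The function $q^{-1/2}(1-2q)(3-q)e^{-q}$ has primitive $\sqrt q\,(4-2q)e^{-q}+\sqrt\pi\,\mathrm{erf}\sqrt q$. Its positive and negative parts integrate to 2.695 and 0.922. Equation (20) then gives, for each lepton,

$$
|R|\le\frac{3\pi}{4\beta}\,\frac{2.695}{2^{3/2}}\Big(\frac s\lambda\Big)^3<\frac{2.25}{\beta}\Big(\frac s\lambda\Big)^3 . \tag{23}
$$

For comparison with cuts, eq. (22) gives $\bar v=(\pi/2\beta)(1-1/\gamma)$ in eq. (4).

| Species | $\lambda$ (μm) | $x$ (GeV) | Any cut, at least | Bounded weight, at most |
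|---|---|---|---|---|
| $\Lambda_c$ | 61 | 0.950 | $5.1\times10^{-3}$ | $3.3\times10^{-3}$ |
| $D^0$ | 123 | 0.927 | $1.3\times10^{-3}$ | $5.0\times10^{-5}$ |
| $D_s$ | 150 | 0.921 | $9.3\times10^{-4}$ | $1.5\times10^{-5}$ |
| $D^+$ | 310 | 0.930 | $2.2\times10^{-4}$ | $2.0\times10^{-7}$ |

**Table 1.** Decay parameters, and the residual fraction of hadron-antihadron decay pairs divided by the prompt efficiency. We take $\beta\gamma=1$, $F=1$, $\sigma=4$ μm, $s=4\sigma$ and $\epsilon=0.76$. The last two columns follow from eqs. (4) and (23).

For the mesons, the upper bound for the weight lies 25 to 1000 times below the lower bound for every cut. A momentum window changes the constants, so the table is a benchmark and not a detector projection.

The statistical cost can be controlled. For $\Sigma=\sigma^2\mathbf 1$, the generating function of the Laguerre polynomials $\mathcal L_m$ gives

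$$
\hat U=\sum_{m\ge0}P(-2m)\,(\sigma/s)^{2m}\,\mathcal L_m(\mathbf b'^2/2\sigma^2).
$$

These polynomials are orthonormal for prompt tracks. The prompt mean square is therefore $\sum_mP(-2m)^2(\sigma/s)^{4m}$. For the parameters of Table 1 it is 1.59 per lepton, or 2.5 per pair, compared with $1/\epsilon=1.3$ for the cut.

For a decay lepton, $\hat U^2$ is bounded by a constant times a Gaussian of width of order $s$. Equations (19) and (22) show that its mean is $O(s/\lambda\beta)$. In the regime $\sigma\ll s\ll\lambda\beta$, the variance per pair thus approaches that of an ideal selection.

### 4.4 Conclusions

The charm background need not be calculated in order to be subtracted. Above 1.9 GeV, one weight removes the decays of the four main charm hadrons for every production mechanism, energy loss and hadron composition. Further species can be added subject to eq. (5). With a precise vertex detector, bounded weights suppress direct heavy flavor decays faster than any cut on the lepton tracks, without using lifetimes or spectra.

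These statements hold under the assumptions of section 2.1, and we have performed no detector simulation. Errors in the resolution function, or in the decay data for the exact weight, produce a bias. Baryon polarization is covered only by eq. (17). Cascades such as $b\to c\to e$ and $D_s\to\tau\to e$, and displaced $J/\psi$ decays, are covered by neither result. Other combinatorial pairs still require a like-sign subtraction, and Drell-Yan pairs remain part of the prompt yield.

## A Appendix: Energy Operators and Angular Smoothness

### A.1 Solution of the Energy Equations

We work with smooth functions vanishing for $\xi\le0$, on any bounded interval. Say that an operator has *order* $d$ and *symbol* $a(\xi)$ if it has the form

$$
f\mapsto\partial^d\Big[a(\xi)f(\xi)+\int_0^\xi d\xi'\,V(\xi,\xi')f(\xi')\Big]
$$

with $a$ and $V$ smooth. The Leibniz rule and integration by parts show that orders add and symbols multiply under composition. No boundary terms arise at $\xi=0$. The operator $(\partial-c)^{-1}$ has order $-1$ and symbol 1.

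A matrix of operators of order zero with an everywhere invertible symbol defines a Volterra system of the second kind. It therefore has a causal inverse of the same form.

Call an operator *delayed* if, for some $\delta_0>0$, its value at $\xi$ involves only arguments at most $\xi-\delta_0$. Suppose that $A$ has a causal inverse and $B$ is delayed. Then $A+B$ has the causal inverse $\sum_n(-A^{-1}B)^nA^{-1}$. This series terminates on a bounded interval, whatever the differential order of $B$.

The operator $G_i$ is convolution in $\xi$ with $e^{-\delta}\rho_i(e^{-\delta})$, $\delta\ge0$. A smooth cutoff near $\delta=0$ splits it into a part $G_i^0$ and a delayed part. By the endpoint assumption, $G_i^0$ has order $-m_i-1$ and a nonzero constant symbol. Hence both $G_i^0$ and $G_i$ are invertible.

In eq. (13), multiply row $i$ by $(G_i^0)^{-1}$ and write $\alpha_{j\ell}=\partial^j\alpha'_{j\ell}/j!$. Apart from delayed terms, the resulting matrix has order zero and symbol $z_i^j$. The $z_i$ are distinct and nonzero, so the system has a causal solution.

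In eq. (14), multiply the rows in the same way and write $Y_k=\partial^kY_k'$. The symbol is $(\lambda_ix_i/E)^k$, and the same conclusion follows.

### A.2 Uniform Smoothness of $\nu$

Let $\mathbf e,\mathbf e',\hat{\mathbf u}$ be orthonormal, and write

$$
\mathbf n=\frac\eta\gamma\,\mathbf e+\zeta\,(\hat{\mathbf u}\cos\psi+\mathbf e'\sin\psi),\qquad \zeta=\sqrt{1-\eta^2/\gamma^2}.
$$

Then $d\Omega=d\eta\,d\psi/\gamma$ and $r=\gamma(1-\beta\zeta\cos\psi)$. Before averaging over $\mathbf e$,

$$
\nu(\eta)=\int_0^{2\pi}\frac{d\psi}{4\pi\gamma r^2}\,(GF)(x/r,\mathbf n). \tag{24}
$$

For $F=1$ we use $\int_0^{2\pi}d\psi\,(a-b\cos\psi)^{-2}=2\pi a\,(a^2-b^2)^{-3/2}$ to obtain eq. (22).

Let $r_0$ be the value of $r$ at $\eta=0$. Then

$$
\frac r{r_0}=1+\frac{\mu\,\eta^2}{1+\zeta},\qquad \mu=\frac{\beta\cos\psi}{\gamma r_0}.
$$

We have $\gamma r_0\ge1/(1+\beta)\ge1/2$ and $-1/2\le\mu\le2$. On $|\eta|\le1/2$, the ratio $r/r_0$ therefore lies between $7/8$ and $3/2$. All $\eta$ derivatives of $r/r_0$ and of $\mathbf n$ are bounded there, uniformly in $\gamma$ and $\psi$.

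Differentiating eq. (24) up to $2J$ times thus gives at most $C\|F\|\int d\psi/(4\pi\gamma r_0^2)=C\|F\|/2$, as required.

Polarization adds a term linear in the rest-frame lepton direction $\mathbf n^*$, with a bounded coefficient that depends on $y$. In the basis $\mathbf e,\mathbf e',\hat{\mathbf u}$,

$$
\mathbf n^*=\frac{r_0}{r}\Big(\frac{\eta}{\gamma r_0},\ \ \zeta\,n^*_{0,2},\ \ n^*_{0,3}-\frac{\eta^2\cos\psi}{(1+\zeta)\gamma r_0}\Big),
$$

where $\mathbf n_0^*$ is the unit vector at $\eta=0$. These components also have uniformly bounded derivatives, so the estimate is unchanged.

## References

[1] R. Bailhache and H. Appelshäuser, Annu. Rev. Nucl. Part. Sci. 75 (2025) 463, arXiv:2512.10597.

[2] S. Gavin, P. L. McGaughey, P. V. Ruuskanen and R. Vogt, hep-ph/9604369.

[3] H. G. Fischer and W. M. Geist, Z. Phys. C 19 (1983) 159.

[4] K. Gallmeister, B. Kämpfer and O. P. Pavlenko, hep-ph/9801435; T. Song, W. Cassing, P. Moreau and E. Bratkovskaya, arXiv:1803.02698.

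[5] NA60 Collaboration, Eur. Phys. J. C 59 (2009) 607.

[6] ALICE Collaboration, arXiv:2308.16704; for Run 3, see arXiv:2509.06613.

[7] ALICE Collaboration, arXiv:2211.02491; the quoted efficiencies are from arXiv:2211.04802.

[8] C. Arata, I. Corredoira, A. Lightbody and M. Winn, arXiv:2604.11574.

[9] T. Dahms and R. Vogt, arXiv:2604.00367.

[10] S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, arXiv:1107.4460 and arXiv:1305.6150.

[11] V. Lüth, SLAC-PUB-4222 (1987).

[12] B. van Es, S. Gugushvili and P. Spreij, arXiv:0709.3413.

[13] J. N. Goldberg, A. J. Macfarlane, E. T. Newman, F. Rohrlich and E. C. G. Sudarshan, J. Math. Phys. 8 (1967) 2155.

[14] Particle Data Group, Phys. Rev. D 110 (2024) 030001.
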